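\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\q}{{\bf q}}
\newcommand{\va}{{\bf a}}
\newcommand{\vb}{{\bf b}}
\newcommand{\ve}{{\bf e}}
\newcommand{\A}{{\bf A}}
\newcommand{\Ex}{{\bf E}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\disc}{{\mathbb B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\Large\bf A Short Proof that the Hall Conductance\\[2mm] Plateaus Have Bulk Width}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
Koma proved that a two-dimensional electron gas with Anderson-type impurities
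in a strong magnetic field has localized states of bulk order, and that its Hall
conductance is quantized on plateaus of positive width in the filling factor.
We give a short proof of his two theorems. Localization is obtained from one
application of H\"older's inequality per length scale. The conductance is
evaluated on the finite torus by a local comparison with the Landau Hamiltonian,
without index theory, homotopy or ergodicity.
\bigskip
\hrule
\bigskip
\noindent
{\bf KEY WORDS:} Quantum Hall effect; random Landau Hamiltonian; localization;
multi-scale analysis; plateau widths.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A theory of the integer quantum Hall effect has to explain why the Hall
conductance is an integer, and why that integer persists when electrons are
added. The second question has a quantitative side. A plateau in the filling
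factor is visible only if the number of localized states is proportional to
the area of the sample.

We begin with the earlier work. Quantization and constancy under a localization
hypothesis were established in \cite{Kunz,BES,AG}, and without ergodicity in
\cite{EGS}. Localization in the Landau bands at strong field is due to Combes
and Hislop \cite{CH96} and Wang \cite{Wang}. Germinet, Klein and Schenker
\cite{GKS} proved constancy in the Fermi energy for ergodic Landau Hamiltonians.
Koma \cite{K} obtained plateaus of bulk width in the filling factor, for the
finite-volume response coefficients of \cite{K04} and with non-ergodic
background potentials. We know of no other proof of his full statement. His
argument uses both a multi-scale analysis and the fractional moment criterion
of \cite{AENSS}. It then passes from the torus to periodic approximants on the
plane, identifies the conductance with a Fredholm index, and determines the
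index by homotopy.

In this paper we replace these steps by two elementary ones.

The first is a doubling recursion. The Green function between two distant
points is bounded by two independent Green functions at half the distance,
times one resolvent. If the exponent of the fractional moment is allowed to
decrease with the scale, H\"older's inequality turns this into
$a_{j+1}\le(\text{small loss})\times a_j^2$, and the Wegner estimate is the only
other input. The factorization comes from the fractional moment method
\cite{ASFH,AENSS} and the induction on scales from \cite{FS}. We have not seen
this particular recursion elsewhere; for other simplified inductions see
\cite{Ch}. The passage from one energy to all energies follows the scheme of
\cite{ETV,Ch}, with subharmonicity (used for a related purpose in \cite{ASFH})
as a shortcut. The percolation ribbons are those of \cite{CH96,Wang,K}.

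The second step stays on the torus. Up to exponentially small errors, the
conductance can be read off from the Hamiltonian in any one macroscopic disc.
An auxiliary Hamiltonian that equals the given one in one disc, and the pure
Landau Hamiltonian in another, then shows that the two conductances agree.
Moving flux lines by gauge transformations is an idea from
\cite{NTW,HM,BBDF,Wat}; see \cite{Ha} for mobility gaps. The use of locality to
compare two phases is in the spirit of Kitaev \cite{Ki}.

No result of \cite{K} is used. Besides textbook facts, we quote four standard
results, each stated where it is needed: exponential decay in subcritical
percolation, spectral averaging, the diamagnetic inequality and McDiarmid's
inequality.

Section~\ref{model} states the results, and Section~\ref{apriori} collects
a priori bounds. Localization is proved in Sections~\ref{initial} and
\ref{msa}, and quantization in Section~\ref{hall}. Section~\ref{widths} treats
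the widths, and Section~\ref{corr} the corrections caused by switching on the
field. The appendices contain the proofs of the a priori bounds.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model and statement of the results}
\label{model}

We set $\hbar$, $m_e$, $e$ and the lattice constant equal to $1$, so that
$\hbar\omega_c=B$ and $e^2/h=1/2\pi$. Let $\Lambda$ be a torus with sides
$L_x,L_y$ of bounded ratio, and put $L=\min\{L_x,L_y\}$. We assume
$B|\Lambda|=2\pi M$ with an integer $M$, and impose magnetic periodic boundary
conditions. With $\Pi={\bf p}+(-By,0)$, the Landau Hamiltonian $H_B=\Pi^2/2$
has the eigenvalues $\cE_k=(k+1/2)B$, $k\ge0$, each of multiplicity $M$. We study
\begin{equation}
H=H_0+\sum_{\x\in{\bf L}}\lambda_\x u_\x,\qquad
H_0=\tfrac12{\bf v}^2+V_0,\qquad {\bf v}=\Pi+\A .
\end{equation}
Here $\A\in C^1$ and $V_0\in L^\infty$ live on $\Lambda$ and may depend on it.
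The set ${\bf L}$ is the triangular lattice on $\Lambda$.\footnote{As in
\cite{K}, one row of triangles is shortened by $O(1/L)$ to fit the torus.
For large $L$ this affects none of the geometric statements below.}
The $\lambda_\x$ are independent, with a common bounded density $g$ supported
in $[-\bar\lambda,\bar\lambda]$.

The bumps are $u_\x=u(\cdot-\x)$, where $u=w\hat u$ and $1\le w\le B$. The
fixed bounded function $\hat u\ge0$ vanishes outside a disc of radius
$r_u<\sqrt3/2$, and is bounded below by a positive constant on the hexagonal
cell of the origin. We put $u_1=2\|u\|_\infty$, and write $\chi_\x$ for the
indicator function of the cell of $\x$. The background satisfies
\begin{equation}
\|\A\|_\infty\le\alpha_0\,w/\sqrt B,\qquad
\|V_0^+\|_\infty+\|V_0^-\|_\infty\le\alpha_0\,w
\label{back}
\end{equation}
with some $\alpha_0\le1$, where $V_0^\pm=\max\{\pm V_0,0\}$.

Call $\lambda_-,\lambda_+\in(0,\bar\lambda]$ an {\em admissible pair} if
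$\int_{-\lambda_-}^{\lambda_+}g>1/2$. For such a pair and $0<\delta\le1$, the
$k$-th {\em localization regime} is
\begin{equation}
I_k=\left[\cE_{k-1}^++\lambda_+u_1+\delta w,\ \cE_k^--\lambda_-u_1-\delta w\right],
\end{equation}
where $\cE_{-1}^+=-\infty$ and, for $k\ge0$,
\begin{align*}
\cE_k^+&=\cE_k+\|\A\|_\infty\sqrt{2\cE_k}+\tfrac12\|\A\|_\infty^2+\|V_0^+\|_\infty,\\
\cE_k^-&=\cE_k-\|\A\|_\infty\sqrt{2\cE_k}-\|V_0^-\|_\infty .
\end{align*}

Let $E_1\le E_2\le\cdots$ be the eigenvalues of $H$, with orthonormal
eigenfunctions $\psi_m$, and let $E_0=-\infty$. If $E_N<E_{N+1}$, let $P$ be
the projection onto the lowest $N$ states; the filling factor is $\nu=N/M$.
For $s=x,y$, let $P_s$ be the self-adjoint operator that is off-diagonal with
respect to $P$ and has the entries
\begin{equation}
(P_s)_{lm}=-(v_s)_{lm}/\Omega,\qquad \Omega=E_l-E_m,\qquad m\le N<l .
\label{Ps}
\end{equation}
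The system starts in the state $P$ at time $-T<0$. It is driven by the vector
potential $(0,\alpha(t))$ with $\alpha(t)=-Ft\,e^{\eta\min\{t,0\}}$, where
$0<\eta\le1$. To first order in $F$, the density matrix acquires the entries
\[
i\Omega\,(P_y)_{lm}\int_{-T}^te^{-i\Omega(t-\tau)}\alpha(\tau)\,d\tau,
\qquad m\le N<l .
\]
The current density is the expectation of
$-(v_s+\delta_{sy}\alpha(t))/|\Lambda|$. On evaluating the integral, its
coefficient of $F$ at time $t\ge0$ is found to be
$\sigma_{sy}+\gamma_{sy}t+\delta\sigma_{sy}(t)$, where
\begin{gather}
\sigma_{sy}=-\frac{i}{|\Lambda|}\Tr P[P_s,P_y],\qquad
\gamma_{sy}=\frac{1}{|\Lambda|}\left(N\delta_{sy}+\Tr v_sP_y\right),
\label{sigma}\\
\delta\sigma_{sy}(t)=\frac{2}{|\Lambda|}\,{\rm Re}\sum_{m\le N<l}
i\,(P_s)_{ml}(P_y)_{lm}\,e^{-i\Omega t}\mu(\Omega),
\label{dsigma}\\
\mu(\Omega)=1+\frac{\Omega^2}{q^2}
-\Omega^2\Big(\frac Tq+\frac1{q^2}\Big)e^{-qT},\qquad q=\eta+i\Omega .
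\nonumber
\end{gather}
These are the response coefficients of \cite{K04,K}.\footnote{The terms
containing $e^{-\eta T}$ appear in \cite{K} with the opposite sign. Only their
modulus is used below.} Note that $\sigma_{yy}=0$ identically, so that the
absence of a longitudinal current is a statement about $\gamma_{yy}$ and
$\delta\sigma_{yy}$.

\begin{theorem}
\label{main}
Let $n\ge1$ and $0<\epsilon<1$. There are $w_0>0$, depending only on $g$, and
$\lambda_*,\alpha_0,\delta>0$, depending only on $n,\epsilon,g,\hat u$, with the
following property. Suppose that $(\lambda_-^{\rm low},\lambda_+^{\rm low})$ and
$(\lambda_-^{\rm up},\lambda_+^{\rm up})$ are admissible, with
$\lambda_-^{\rm low},\lambda_+^{\rm up}\le\lambda_*$. Form $I_{n-1}$ with the
first pair and $I_n$ with the second. Then there is $B_0$ such that, if $B>B_0$,
$\|u\|_\infty\le w_0B$ and \eqref{back} hold, the following statements are true
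with probability one along any sequence of tori with strictly increasing $M$.
\begin{enumerate}
\item[(a)] For large $L$, at least $(1-\epsilon)M$ of the states $\psi_m$ with
$(n-1)M<m\le nM$ have their energy in $I_{n-1}\cup I_n$. All of these are
exponentially localized, in the sense of \eqref{loc} below.
\item[(b)] For a Fermi energy fixed in $I_k$, where $k=n-1$ or $k=n$, we have
$\sigma_{xy}\to-k\,e^2/h$, $\sigma_{yy}=0$ and $\gamma_{sy}\to0$. With a
nonrandom constant $C$, and for all $T$ and $\eta$,
\[
\limsup_{L\to\infty}\ \sup_{t\ge0}|\delta\sigma_{sy}(t)|
\le C(1+T)e^{-\eta T}+C\eta^{1/3}.
\]
\item[(c)] For large $L$ there are $n-1\le\nu_-\le\nu_+\le n$ with
$\nu_+-\nu_-\le\epsilon$ such that $[n-1,\nu_-]$ is a plateau with $k=n-1$ and
$[\nu_+,n]$ is a plateau with $k=n$. That is, every point of the interval is
within $CL^{-1/4}$ of a filling factor at which \eqref{quant} and
\eqref{corrbound} below hold.
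\end{enumerate}
\end{theorem}

We deduce this from a statement about a single large torus.

\begin{theorem}
\label{finite}
Fix $k\ge0$, $0<\delta\le1$ and an admissible pair. There is $B_0$ such that, for
$B>B_0$, under \eqref{back} with $\alpha_0=1$, and for large $L$, the following
holds with probability at least $1-\exp(-L^c)$.
\begin{enumerate}
\item[(i)] There are radii $1\le\xi_\x\le L^{1/10}$ with
$\sum_\x\xi_\x^6\le CL^2$ such that each normalized eigenfunction $\psi$ with
energy in $I_k$ has a center $\x\in{\bf L}$ for which
\begin{equation}
\|\chi_\y\psi\|\le Ce^{-c|\y-\x|}\quad\text{whenever }|\y-\x|>\xi_\x .
\label{loc}
\end{equation}
\item[(ii)] For every $N$ such that $(E_N,E_{N+1})\cap I_k$ has length at least
$\exp(-L^{1/3})$, and for all $t,T,\eta$,
\begin{gather}
|\sigma_{xy}+k/2\pi|+|\gamma_{xy}|+|\gamma_{yy}|\le e^{-cL},
\label{quant}\\
|\delta\sigma_{sy}(t)|\le C(1+T)e^{-\eta T}+C\eta^{1/3}+CL^{-1/8}.
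\label{corrbound}
\end{gather}
\end{enumerate}
The constants $C,c>0$ are nonrandom and do not depend on $L$, $\A$ or $V_0$.
\end{theorem}

\noindent
{\bf Remarks.}
1. Theorem~2.1 of \cite{K} is the case $w=1$, $\A=0$, in which
$\|u\|_\infty\le w_0B$ is automatic for large $B$. Theorem~2.2 of \cite{K} is the
case $w=B$. The lower and upper localization regimes of \cite{K} are contained
in $I_{n-1}$ and $I_n$ for a suitable $\delta$.
\smallskip

\noindent
2. The hypothesis involving $\lambda_*$ is the assumption of \cite{K} that there
are admissible pairs with small $\lambda_-$ and with small $\lambda_+$. If $g$ is
even and positive near $0$, it holds for every $\lambda_*$. For $\A=0$ and $V_0=0$
the fraction of localized states then tends to one as $B\to\infty$.
\smallskip

\noindent
3. The conclusions are slightly stronger than in \cite{K}. We need no smoothness
of the electrostatic potentials and no subsequence of volumes. The constants in
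(b) are nonrandom, and $\eta^{1/3}$ replaces $\eta^{1/13}$.
\smallskip

\noindent
4. As in \cite{K}, the claim concerns the total width of the two plateaus in (c),
not each width separately. Theorem~\ref{finite} does not require gaps between
the bands of $H$; see also the end of Section~\ref{widths}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectral gaps and a priori bounds}
\label{apriori}

Except in Section~\ref{widths}, we work in the setting of Theorem~\ref{finite}
and assume that $I=I_k$ is nonempty. We take $B$ large, and then $L$ large. Up to
and including Proposition~\ref{doubling}, constants do not depend on $B$ or $w$
unless we say so. After that they may. Distances are measured on the torus, and
$\disc(\x,r)$ is the closed disc.

Instead of restricting $H$ to boxes, we switch off impurities. For
$Q\subset{\bf L}$ let
\[
V_Q=\sum_{\x\in Q}\lambda_\x u_\x,\qquad H_Q=H_0+V_Q,\qquad R_Q(z)=(H_Q-z)^{-1}.
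\]
All these operators act on the whole torus. There is $E_*=-CB$ such that
$H_Q\ge E_*+B$ always holds. We may therefore cut off $I_0$ at $E_*$. Put
\[
\cD_\tau=\{z\in\mathbb C:\dist(z,I)\le\tau\delta w\}.
\]

The norms $\|{\bf v}\psi\|$ and $\|\Pi\psi\|$ differ by at most
$\|\A\|_\infty\|\psi\|$. By the min-max principle, the eigenvalues of $H_0$ with
index in $(jM,(j+1)M]$ lie in $[\cE_j^-,\cE_j^+]$. Hence
\begin{equation}
\dist(I,\sigma(H_0+V))\ge\delta w\qquad\text{if }
-\lambda_-u_1\le V\le\lambda_+u_1 .
\label{gap}
\end{equation}
By the same principle, each $H_Q$ has $O(M)$ eigenvalues below a fixed multiple
of $B$.

Let $\cH_1$ be the form domain, with norm $\|(1+H_B/B)^{1/2}\psi\|$, and let
$\cH_{-1}$ be its dual. If $H'=H_0+V$ with $\|V\|_\infty\le Cw$, then the forms
$1+H_B/B$ and $C+H'/B$ are equivalent for large $C$. For $|z|\le CB$ we have
$\dist(z,\sigma(H'))\le CB$, and so the spectral theorem gives
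\begin{equation}
\|(H'-z)^{-1}\|_{\cH_{-1}\to\cH_1}\le C\|(H'-z)^{-1}\| .
\label{form}
\end{equation}

The next two lemmas are proved in the appendices.

\begin{lemma}[Wegner estimates]
\label{wegner}
Fix $k_0\ge k+2$, and let $J\subset(-\infty,k_0B]$ be an interval.
\begin{enumerate}
\item[(a)] $\Ex\Tr1_J(H)\le C_0M|J|/w$.
\item[(b)] If $J\subset\cD_{3/4}$, then $\Ex\Tr1_J(H_Q)\le CB|Q||J|$ for every $Q$.
\item[(c)] $\Tr\chi_\x1_J(H)\le CB$ for all $\x$ and all values of the couplings.
\item[(d)] With probability at least $1-e^{-cL}$, where $c$ may depend on $B$,
all such $J$ simultaneously satisfy $\Tr1_J(H)\le C_1M(|J|+2L^{-1/4})/w$.
\end{enumerate}
The constants $C_0,C_1$ depend only on $k_0,g,\hat u$.
\end{lemma}

\begin{lemma}[Combes--Thomas estimate]
\label{CT}
Let $H'=H_0+V$ with $\|V\|_\infty\le Cw$. If $|z|\le CB$ and
$\dist(z,\sigma(H'))\ge\delta w/4$, then for all sets $S,S'$
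\[
\|1_S(H'-z)^{-1}1_{S'}\|\le Ce^{-c\sqrt B\,\dist(S,S')} .
\]
\end{lemma}

For a random variable $X\ge0$ write $\langle X\rangle_s=(\Ex X^s)^{1/s}$. By
Lemma~\ref{wegner}(b), for $z\in\cD_{1/2}$ and $t\ge4/\delta$ the event
$\|R_Q(z)\|>t$ has probability at most $CB|Q|/t$. Therefore
\begin{equation}
\big\langle\|R_Q(z)\|\big\rangle_{1/2}\le CB(1+|Q|),\qquad z\in\cD_{1/2}.
\label{half}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Percolation and the initial estimate}
\label{initial}

Call a site occupied if $-\lambda_-<\lambda_\x<\lambda_+$, and vacant otherwise.
The vacant sites have density less than $1/2$. On the triangular lattice, a
given site is then joined to distance $r$ by a vacant path with probability at
most $Ce^{-cr}$. Moreover, an annulus that no vacant path crosses contains an
occupied circuit around its hole \cite{Kesten}.

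\begin{pro}
\label{start}
Let $r_0=\sqrt B$. If $|Q|\le r_0^3$, $|\x-\y|\ge r_0$ and
$z\in\cD_{1/2}\setminus\mathbb R$, then
$\langle\|\chi_\x R_Q(z)\chi_\y\|\rangle_{1/4}\le e^{-c\sqrt B}$.
\end{pro}

\begin{proof}
Except with probability $Ce^{-cr_0}$, there is an occupied circuit around $\x$ at
distance between $r_0/3$ and $2r_0/3$ from it. Let $\pi$ be the indicator function
of its interior. Let $S$ be the set of points at distance more than
$b=(\sqrt3/2-r_u)/2$ from the circuit. A point outside $S$ is near an edge of the
circuit, and lies in no bump except the two at the ends of that edge. Thus
\eqref{gap} applies to $V=V_Q(1-1_S)$.

Put $G=(H_0+V-z)^{-1}$, $W=V_Q1_S$ and $R=R_Q(z)$. The resolvent equations
$(1+GW)R=G=R(1+WG)$ and $[W,\pi]=0$ give $(1+GW)[R,\pi](1+WG)=[G,\pi]$, that is,
\[
[R,\pi]=(1-RW)\,[G,\pi]\,(1-WR).
\]
Multiply by $\chi_\x$ on the left and by $\chi_\y$ on the right. The left side
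becomes $-\chi_\x R\chi_\y$. Since $\chi_\x$, $\chi_\y$ and $W$ are supported in $S$,
we may replace $[G,\pi]$ by $1_S[G,\pi]1_S$. This operator connects only the inner
and outer parts of $S$, which are $2b$ apart. By Lemma~\ref{CT},
\[
\|\chi_\x R\chi_\y\|\le Ce^{-c\sqrt B}(1+CB\|R\|)^2 .
\]
If there is no circuit, we use $\|\chi_\x R\chi_\y\|\le\|R\|$ and Schwarz's
inequality. Altogether,
\[
\Ex\|\chi_\x R\chi_\y\|^{1/4}\le Ce^{-c\sqrt B}
\Big(\Ex(1+CB\|R\|)^{1/2}+\big(\Ex\|R\|^{1/2}\big)^{1/2}\Big).
\]
By \eqref{half}, the bracket is at most a power of $B$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multi-scale analysis by doubling}
\label{msa}

Given $Q$, $\x$ and $r$, put $Q_\x=Q\cap\disc(\x,r+3)$. Choose a smooth function
$\theta_\x$ that equals $1$ on $\disc(\x,r+1)$ and $0$ outside $\disc(\x,r+2)$, with
first and second derivatives bounded by absolute constants. The commutator
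$K_\x=[H_0,\theta_\x]$ is supported in the annulus ${\cal A}_\x$ between these
discs. Its norm is at most $C\sqrt B$ from $\cH_1$ to $L^2$, and from $L^2$ to
$\cH_{-1}$. Since $V_Q=V_{Q_\x}$ on $\supp\theta_\x$,
\begin{equation}
\theta_\x R_Q=R_{Q_\x}\theta_\x+R_{Q_\x}K_\x R_Q,\qquad
R_Q\theta_\x=\theta_\x R_{Q_\x}-R_QK_\x R_{Q_\x}.
\label{GRE}
\end{equation}
Define
\[
X_{\x,r}(z)=\|\chi_\x R_{Q_\x}(z)1_{{\cal A}_\x}\| .
\]
If $|\x-\y|\ge2r+7$, we use the first identity at $\x$ and the second at $\y$ to
get $\chi_\x R_Q\chi_\y=-\chi_\x R_{Q_\x}K_\x R_QK_\y R_{Q_\y}\chi_\y$. With
\eqref{form} this gives
\begin{equation}
\|\chi_\x R_Q(z)\chi_\y\|\le CB\,\|R_Q(z)\|\;X_{\x,r}(z)\,X_{\y,r}(\bar z).
\label{factor}
\end{equation}
The last two factors are independent, because $Q_\x$ and $Q_\y$ are disjoint.

Let $r_{j+1}=2r_j+7$ and $1/s_j=2j+4$. Let $a_j$ be the supremum of
$\langle\|\chi_\x R_Q(z)\chi_\y\|\rangle_{s_j}$ over $|Q|\le r_j^3$,
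$|\x-\y|\ge r_j$ and $z\in\cD_{1/2}\setminus\mathbb R$. We put $a_j=0$ if there
is no such pair of sites.

\begin{pro}
\label{doubling}
For large $B$ we have $a_j\le e^{-cr_j}$ for all $j$.
\end{pro}

\begin{proof}
Let $r_j\le r<r_{j+1}$. Then $|Q_\x|\le r_j^3$, and ${\cal A}_\x$ is covered by at
most $r_j^3$ cells whose centers are at distance at least $r_j$ from $\x$. Hence
\begin{equation}
\Ex X_{\x,r}(z)^{s_j}\le r_j^3\,a_j^{s_j}.
\label{Xmom}
\end{equation}
We take $r=r_j$ in \eqref{factor} and apply H\"older's inequality with
$1/s_{j+1}=2+1/s_j$. By independence, \eqref{half} and $B\le r_j^2$,
\[
a_{j+1}\le CB^2r_{j+1}^3\big(r_j^{3/s_j}a_j\big)^2\le r_j^{C(j+1)}a_j^2 .
\]
Taking logarithms and iterating, we obtain from Proposition~\ref{start}
\[
2^{-j}\log a_j\le\log a_0+C\sum_{i\ge0}2^{-i}(i+1)\log r_i
\le-c\sqrt B+C\log B .
\]
Since $r_j\le2^j(\sqrt B+7)$, the claim follows.
\end{proof}

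From now on $B$ is fixed. We next pass to all energies at once. Say that the
disc $(\x,r)$ is {\em good} for $H_Q$ if
\begin{equation}
X_{\x,r}(z)\le e^{-c_1r}\quad\text{for all }z\in\cD_{1/4}\text{ with }
\dist(z,\sigma(H_{Q_\x}))\ge e^{-\sqrt r}.
\label{good}
\end{equation}

\begin{lemma}
\label{gooddisc}
There is $c_1>0$ such that, for all $Q$ and $r\ge r_0$, the disc $(\x,r)$ is good
with probability at least $1-Ce^{-\sqrt r}$.
\end{lemma}

\begin{proof}
Let $r_j\le r<r_{j+1}$ and $s=s_j$, so that $s\ge c/\log r$. Put
$Y=\int_{\cD_{1/2}}X_{\x,r}(z)^s\,d^2z$. By \eqref{Xmom} and
Proposition~\ref{doubling}, $\Ex Y\le Cr^3e^{-2c_1sr}$ for some $c_1>0$. Off the
spectrum, $X_{\x,r}^s$ is subharmonic, being a power of the norm of an analytic
function. The mean value inequality on a disc of radius $e^{-\sqrt r}$ gives
$X_{\x,r}(z)^s\le e^{2\sqrt r}Y$ for every $z$ in \eqref{good}. By Markov's
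inequality, \eqref{good} fails with probability at most
$Cr^3e^{2\sqrt r-c_1sr}\le Ce^{-\sqrt r}$.
\end{proof}

We use McDiarmid's inequality \cite{McD} in the following form. Suppose that a
function of $m$ independent variables changes by at most $b$ when one variable
is altered. Then it exceeds its mean by $t$ with probability at most
$\exp(-2t^2/mb^2)$.

\begin{pro}
\label{eigen}
Theorem~\ref{finite}(i) holds, even for all energies in $\cD_{1/4}\cap\mathbb R$.
\end{pro}

\begin{proof}
Take $Q={\bf L}$. For $d=|\x-\y|\ge3r_0$ and $r=d/3$, call the pair $(\x,\y)$ good
if both discs $(\x,r)$ and $(\y,r)$ are good, and no real $E\in\cD_{1/4}$ is within
$e^{-\sqrt r}$ of both $\sigma(H_{Q_\x})$ and $\sigma(H_{Q_\y})$. Call all other
pairs bad, including those with $d<3r_0$.

The two spectra are independent. By Lemma~\ref{wegner}(b), $H_{Q_\y}$ has on
average at most $Cr^2$ eigenvalues in $\cD_{1/2}$. Each of them is within
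$2e^{-\sqrt r}$ of $\sigma(H_{Q_\x})$ with conditional probability at most
$Cr^2e^{-\sqrt r}$. So a pair is bad with probability at most $Ce^{-c\sqrt d}$.

Let $H\psi=E\psi$ with $\|\psi\|=1$ and $E\in\cD_{1/4}$. Then
$(H_{Q_\x}-E)\theta_\x\psi=K_\x\psi$, and hence
$\|\chi_\x\psi\|\le CX_{\x,r}(E)$ if $E\notin\sigma(H_{Q_\x})$. For a good pair,
\eqref{good} applies with $z=E$ at one of the two sites, so that
\[
\min\{\|\chi_\x\psi\|,\|\chi_\y\psi\|\}\le Ce^{-c_1d/3}.
\]
Choose as the center of $\psi$ a site $\x$ that maximizes $\|\chi_\x\psi\|$. Let
$\xi_\x$ be the largest $|\x-\y|$ for which $(\x,\y)$ is bad. Then \eqref{loc} holds.

Define $\tilde\xi_\x$ in the same way, using only pairs with $d\le L^{1/10}$. Then
$\xi_\x=\tilde\xi_\x$ for all $\x$, except with probability
$CL^4\exp(-cL^{1/20})$. Also $\Ex\tilde\xi_\x^6\le C$. Altering one coupling
affects $\tilde\xi_\x$ for at most $CL^{1/5}$ sites, and so changes
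$\sum_\x\tilde\xi_\x^6$ by at most $CL^{4/5}$. By McDiarmid's inequality, this sum
is at most $CL^2$ except with probability $\exp(-cL^{2/5})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hall conductance on the torus}
\label{hall}

In this section we prove \eqref{quant}. Put $\ell=L/50$. We write $Y\approx Y'$
if $\|Y-Y'\|\le e^{-cL}$ for some $c>0$. Factors of size $e^{O(\sqrt L)}$ do not
affect this relation. All operators under a trace will have rank $O(L^2)$, so
the relation passes to traces. All cutoff functions and vector fields below are
smooth, with first and second derivatives bounded by a power of $L$.

\subsection{The auxiliary Hamiltonian and the contour}

Fix points $\q,\q'$ at distance $L_x/2\ge25\ell$. Let $0\le\zeta_0\le1$ equal $1$
on $\disc(\q,11\ell)$ and $0$ outside $\disc(\q,12\ell)$. Define
\[
H'=\tfrac12(\Pi+\zeta_0\A)^2+\zeta_0V_0+V_{{\bf L}\cap\disc(\q,11\ell)} .
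\]
Then $H'=H$ on $\disc(\q,10\ell)$, and $H'=H_B$ on $\disc(\q',10\ell)$. The operator
$H'$ is of the form $H_Q$, with a background whose norms are no larger than
before. Lemma~\ref{gooddisc} therefore applies to it with the same $I$. Except
with probability $CL^2e^{-\sqrt L/10}$, all discs of radius $r=L/100$ are good for
both $H$ and $H'$. We work on this event; the rest of the section is
deterministic.

Let $N$ be as in Theorem~\ref{finite}(ii). The operators $H$ and $H'$, together
with their local versions $H_{Q_\x}$ and $H'_{Q_\x}$, have $O(L^4)$ eigenvalues
below $(k+2)B$ in total. Hence some $E'\in(E_N,E_{N+1})\cap I$ is at distance at
least $e^{-\sqrt r}$ from all of them. Let ${\cal C}$ be the positively oriented
rectangle with vertices $E'\pm i\delta w/4$ and $E_*\pm i\delta w/4$. For each of
$H$, $H'$ and $H_B$, the resolvent $R=R(z)$ satisfies, uniformly on ${\cal C}$,
\begin{equation}
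\|R\|\le e^{\sqrt L},\qquad 1_SR1_{S'}\approx0\quad\text{if }\dist(S,S')\ge\ell .
\label{reg}
\end{equation}
Indeed, Lemma~\ref{CT} covers all cases except $H$ and $H'$ on the right side of
${\cal C}$. There \eqref{GRE} and \eqref{good} give
$\|\chi_\x R1_{S'}\|\le X_{\x,r}(z)\|K_\x R\|\approx0$ for each cell that meets $S$.

\subsection{Gauge invariance and locality}

Consider any of the three Hamiltonians, with its own velocity ${\bf v}$ and its
projection $P=-(2\pi i)^{-1}\oint_{\cal C}R\,dz$. For real vector fields
$\va,\vb$ on $\Lambda$, define
\begin{gather*}
v[\va]=\tfrac12(\va\cdot{\bf v}+{\bf v}\cdot\va),\qquad
P_\va=\frac1{2\pi i}\oint_{\cal C}R\,v[\va]\,R\,dz,\\
\Phi(\va,\vb)=\Tr P[P_\va,P_\vb],\qquad
\Gamma(\va,\vb)=\Tr P\,\va\cdot\vb+\Tr v[\va]P_\vb .
\end{gather*}
By the residue theorem, $P_\va$ is off-diagonal with respect to $P$, and for the
unit vectors $\ve_s$ it is the operator $P_s$ of \eqref{Ps}. Thus
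\[
\sigma_{xy}=-i\,\Phi(\ve_x,\ve_y)/|\Lambda|,\qquad
\gamma_{sy}=\Gamma(\ve_s,\ve_y)/|\Lambda| .
\]

If $v[\va]=i[H,X]$, then $P_\va=i[P,X]$. If also $v[\vb]=i[H,Y]$, then
\begin{equation}
\Phi(\va,\vb)=\Tr P[X,Y]P-\Tr[PXP,PYP]=\Tr P[X,Y]P,
\label{trace}
\end{equation}
because $P$ has finite rank. We use this identity twice. First, for functions
$f,h$ on $\Lambda$ we have $v[\nabla f]=i[H,f]$ and
$[h,v[\va]]=i\,\va\cdot\nabla h$. Therefore
\begin{equation}
P_{\nabla f}=i[P,f],\qquad\Phi(\nabla f,\nabla h)=0,\qquad\Gamma(\va,\nabla h)=0 .
\label{gauge}
\end{equation}
Second, for $H_B$ the relation $[\Pi_x,\Pi_y]=-iB$ shows that $v_x=i[H_B,X]$ and
$v_y=i[H_B,Y]$ with $X=\Pi_y/B$ and $Y=-\Pi_x/B$. Here $[X,Y]=-i/B$, and $P$ has
rank $kM$. So \eqref{trace} gives
\begin{equation}
\sigma_{xy}(H_B)=-\frac{kM}{B|\Lambda|}=-\frac k{2\pi}.
\label{landau}
\end{equation}

By \eqref{form} and \eqref{reg}, the operators $v[\va]R$, $v[\va]P$ and $P_\va$
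have norm $e^{O(\sqrt L)}$, and
\begin{equation}
1_SP_\va\approx0\approx P_\va1_S\qquad\text{if }\dist(S,\supp\va)\ge\ell .
\label{Ploc}
\end{equation}
Since $\Tr v[\va]P_\vb=2\,{\rm Re}\Tr P_\vb1_{\supp\va}v[\va]P$, it follows that
\begin{equation}
\Phi(\va,\vb)\approx0\approx\Gamma(\va,\vb)\qquad
\text{if }\dist(\supp\va,\supp\vb)\ge2\ell .
\label{far}
\end{equation}

\begin{lemma}
\label{closed}
If $\vb$ is curl-free, then $\Gamma(\va,\vb)\approx0$ and
$\Phi(\nabla f,\vb)\approx0$ for all $\va$ and $f$.
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $\va$ and $f$ are supported in a disc
of radius $\ell$. Choose $h$ with $\nabla h=\vb$ on the concentric disc of radius
$3\ell$. By \eqref{far} we may replace $\vb$ by $\nabla h$, and then \eqref{gauge}
applies.
\end{proof}

In particular $\gamma_{xy}\approx0\approx\gamma_{yy}$.

\begin{lemma}
\label{compare}
If two of the three Hamiltonians coincide on a disc $\disc({\bf o},10\ell)$, then
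their Hall conductances satisfy $\sigma_{xy}^{(1)}\approx\sigma_{xy}^{(2)}$.
\end{lemma}

\begin{proof}
Take ${\bf o}$ as the origin. Write $\ve_x=\va+\nabla f$, where
$\va=\phi(x)\ve_x$ and $\phi$ is a bump of integral $L_x$ supported in
$|x|\le\ell$. In the same way write $\ve_y=\vb+\nabla h$, with $\vb$ supported in
$|y|\le\ell$. Let $\zeta$ equal $1$ on $\disc({\bf o},5\ell)$ and $0$ outside
$\disc({\bf o},6\ell)$. Outside $\disc({\bf o},5\ell)$, each strip is at distance
at least $3\ell$ from the other strip. By Lemma~\ref{closed}, the antisymmetry of
$\Phi$, and \eqref{far}, both Hamiltonians satisfy
\[
\Phi(\ve_x,\ve_y)\approx\Phi(\va,\vb)\approx\Phi(\zeta\va,\zeta\vb).
\]
Let $D=\disc({\bf o},7\ell)$. Let $\theta$ equal $1$ on $\disc({\bf o},8\ell)$ and
$0$ outside $\disc({\bf o},9\ell)$. Multiply the identity
\[
\theta R^{(2)}-R^{(1)}\theta=R^{(1)}[H^{(1)},\theta]R^{(2)}
\]
by $1_D$ on the right. By \eqref{reg} we get $R^{(1)}1_D\approx R^{(2)}1_D$, and by
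taking adjoints $1_DR^{(1)}\approx1_DR^{(2)}$. Integration over ${\cal C}$ shows
that each of $P1_D$, $P_{\zeta\va}$ and $P_{\zeta\vb}$ is the same for the two
Hamiltonians, up to $\approx$. Finally, \eqref{Ploc} gives
$\Phi(\zeta\va,\zeta\vb)\approx\Tr P1_D[P_{\zeta\va},P_{\zeta\vb}]$.
\end{proof}

Applying the lemma at $\q$ and at $\q'$, and using \eqref{landau}, we obtain
\[
\sigma_{xy}(H)\approx\sigma_{xy}(H')\approx\sigma_{xy}(H_B)=-k/2\pi .
\]
This proves \eqref{quant}. The remaining bound \eqref{corrbound} of
Theorem~\ref{finite} is proved in Section~\ref{corr}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Widths of the plateaus}
\label{widths}

We now derive Theorem~\ref{main} from Theorem~\ref{finite}. Let $N(E)$ be the
number of eigenvalues of $H$ not exceeding $E$.

Take $w_0=1/(24\bar\lambda)$. No point lies in more than three bumps, so
$\|V_{\bf L}\|_\infty$ and $\lambda_\pm u_1$ are at most $B/8$. Take $\delta\le1/8$,
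and take $\alpha_0$ so small that $|\cE_j^\pm-\cE_j|\le B/8$ for $j\le n$. By the
min-max principle,
\[
N(\cE_{n-1}-B/2)=(n-1)M,\qquad N(\cE_{n-1}+B/2)=nM .
\]
The first of these two energies lies in $I_{n-1}$ and the second in $I_n$. Both
regimes have length at least $B/4$. The closed window $J$ between them has length
\[
|J|=\cE_{n-1}^+-\cE_{n-1}^-+(\lambda_-^{\rm low}+\lambda_+^{\rm up})u_1+2\delta w
\le C_2w(\alpha_0+\lambda_*+\delta),
\]
where $C_2$ depends only on $n$ and $\hat u$. Let $C_1$ be the constant of
Lemma~\ref{wegner}(d) for $k_0=n+2$. We choose $\alpha_0$, $\lambda_*$ and $\delta$
so that $C_1C_2(\alpha_0+\lambda_*+\delta)\le\epsilon/2$. We then choose $B_0$ by
applying Theorem~\ref{finite} to the two regimes.

Since $L^2\ge cM$, all exceptional probabilities are summable along the sequence
of tori. By the Borel--Cantelli lemma, the conclusions of Theorem~\ref{finite}
and Lemma~\ref{wegner}(d) almost surely hold for all large $L$. Then $J$ contains
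at most $\epsilon M$ eigenvalues, which proves (a).

Let $E_{\rm F}$ be fixed in one of the regimes. By Lemma~\ref{wegner}(a), there is
an eigenvalue within $\exp(-L^{1/3})$ of $E_{\rm F}$ with probability at most
$CL^2\exp(-L^{1/3})$. This is summable, so Theorem~\ref{finite}(ii) eventually
applies to $N=N(E_{\rm F})$. This proves (b).

For (c), put $\nu_-=N(\sup I_{n-1})/M$ and $\nu_+=N(\inf I_n)/M$, so that
$\nu_+-\nu_-\le\epsilon$. By Lemma~\ref{wegner}(d), each subinterval of a regime of
length $L^{-1/4}$ contains at most $CL^{7/4}$ eigenvalues. Hence $N(E)/M$ varies
by at most $CL^{-1/4}$ across it, and it contains a spectral gap of length at
least $cL^{-2}$. Theorem~\ref{finite}(ii) applies in each such gap. The
corresponding filling factors are $CL^{-1/4}$-dense in $[n-1,\nu_-]$ and in
$[\nu_+,n]$. This proves (c).
\medskip

\noindent
{\bf Remark.} The bound on the number of states in $J$ does not use the condition
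$\|u\|_\infty\le w_0B$. Suppose only that
$(\lambda_+^{\rm low}+\lambda_-^{\rm up})u_1\le\vartheta B$ with a fixed
$\vartheta<1$, so that the tails of $g$ may close the gaps between the bands. For
small $\alpha_0$ and $\delta$, the two regimes between consecutive Landau levels
still overlap. Below any fixed multiple of $B$, all states are then localized
except for those in the windows, and each window holds at most $\epsilon M$ states.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Corrections from the adiabatic switching}
\label{corr}

It remains to prove \eqref{corrbound}. We work on the events of
Lemma~\ref{wegner}(d), Proposition~\ref{eigen} and Section~\ref{hall}, and keep the
energy $E'$. For $m\le N<l$ put $D_{lm}=|(P_x)_{lm}|^2+|(P_y)_{lm}|^2$. Since
$1+\Omega^2/q^2=\eta(\eta+2i\Omega)/q^2$, formula \eqref{dsigma} gives
\begin{equation}
|\delta\sigma_{sy}(t)|\le\frac C{L^2}\sum_{m\le N<l}D_{lm}
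\Big(\min\{1,\eta/\Omega\}+(1+T\Omega)e^{-\eta T}\Big).
\label{dsbound}
\end{equation}
Large values of $\Omega$ are controlled by \eqref{Ps}:
\begin{equation}
\sum D_{lm}\Omega^2\le\Tr P{\bf v}^2\le CL^2 .
\label{high}
\end{equation}

\begin{lemma}
\label{low}
For $0<\tau\le\delta/4$ we have
$\sum_{\Omega\le\tau}D_{lm}\le CL^2(\tau+L^{-1/4})^{1/2}$.
\end{lemma}

\begin{proof}
Only states with $E_m\in[E'-\tau,E']$ contribute. Such a state has a center
$\x=\x(m)$ as in \eqref{loc}, and hence
\begin{equation}
\big\|\,|\cdot-\x|\,\psi_m\big\|\le C\xi_\x .
\label{spread}
\end{equation}
Let $f$ be the $s$-coordinate measured from $\x$, multiplied by a cutoff that
equals $1$ on $\disc(\x,10\ell)$ and $0$ outside $\disc(\x,11\ell)$. The field
$\vb=\ve_s-\nabla f$ vanishes on $\disc(\x,10\ell)$. So $P_\vb\psi_m\approx0$, by
\eqref{Ploc} and \eqref{loc}. By \eqref{gauge},
$P_s\psi_m\approx i[P,f]\psi_m=i(P-1)f\psi_m$. Therefore
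$\sum_lD_{lm}\le C\xi_{\x(m)}^2$.

By \eqref{spread}, each state with center $\x$ has at least half of its mass in
$\disc(\x,C\xi_\x)$. By Lemma~\ref{wegner}(c), there are at most $C\xi_\x^2$ such
states. Thus $\sum_m\xi_{\x(m)}^4\le C\sum_\x\xi_\x^6\le CL^2$. By
Lemma~\ref{wegner}(d), at most $CL^2(\tau+L^{-1/4})$ values of $m$ contribute.
Schwarz's inequality completes the proof.
\end{proof}

The lemma with $\tau=\delta/4$, together with \eqref{high}, gives
$\sum D_{lm}(1+\Omega)\le CL^2$. Splitting the sum at
$\Omega=\delta\eta^{2/3}/4$ and using the lemma again, we get
\[
\sum D_{lm}\min\{1,\eta/\Omega\}\le CL^2\big(\eta^{1/3}+L^{-1/8}\big).
\]
Inserting these two bounds into \eqref{dsbound} proves \eqref{corrbound}. The
proofs of Theorems~\ref{finite} and \ref{main} are complete.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{wegner}}

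Parts (a) and (b) follow the method of \cite{CH94}; estimates of type (b) go back
to \cite{BCH}. We use spectral averaging \cite{KS,CH94} in the following form.
For a self-adjoint $H'$, a bounded $u\ge0$ and any vector $\varphi$,
\begin{equation}
\int g(\lambda)\,\big\|1_J(H'+\lambda u)\,u^{1/2}\varphi\big\|^2d\lambda
\le\|g\|_\infty|J|\,\|\varphi\|^2 .
\label{average}
\end{equation}

\noindent
{\em (a) and (b).} In case (a) take $Q={\bf L}$. Put $U=\sum_{\x\in Q}u_\x$, and let
$\psi$ be a normalized eigenfunction of $H_Q$ with energy $E\in J$. We claim that
$(\psi,U\psi)\ge c_2w$. In case (a) this holds because the bumps cover the torus.
In case (b) it follows from \eqref{gap}, which gives
\[
\delta w/4\le\|(H_0-E)\psi\|=\|V_Q\psi\|\le C\sqrt{w\,(\psi,U\psi)} .
\]

Tile $\Lambda$ by rectangles with sides between $h/2$ and $h=\beta/\sqrt B$, where
$\beta<1$. On each tile choose a gauge in which the vector potential of the
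uniform field is at most $Bh$. Let $\Sigma$ be the projection onto the functions
that are constant on each tile in these gauges. Poincar\'e's inequality and
$\|\Pi\psi\|\le C\sqrt B$ give
\[
\|\psi-\Sigma\psi\|\le h(\|\Pi\psi\|+Bh)\le C\beta .
\]
Let $\pi_\x$ be the projection onto the range of $u_\x^{1/2}\Sigma$. It is nonrandom
and has rank at most $CB/\beta^2$. For a small fixed $\beta$,
\[
\sum_{\x\in Q}\|(1-\pi_\x)u_\x^{1/2}\psi\|^2\le\|U^{1/2}(\psi-\Sigma\psi)\|^2
\le C\beta^2w\le c_2w/2 .
\]
Hence $\sum_{\x\in Q}\|\pi_\x u_\x^{1/2}\psi\|^2\ge c_2w/2$. Summing over the
eigenfunctions gives
\[
\Tr1_J(H_Q)\le\frac2{c_2w}\sum_{\x\in Q}\Tr\pi_\x u_\x^{1/2}1_J(H_Q)u_\x^{1/2}\pi_\x .
\]
We average the term with index $\x$ over $\lambda_\x$, applying \eqref{average} to an
orthonormal basis of the range of $\pi_\x$. The result is
$\Ex\Tr1_J(H_Q)\le CB|Q||J|/w$. This proves (b), and also (a), since
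$B|{\bf L}|\le CM$.
\medskip

\noindent
{\em (c).} We have $1_J(H)\le e^{k_0-H/B}$. By the diamagnetic inequality
\cite{Simon}, the kernel of $e^{-H/B}$ is bounded in modulus by
$e^{\|V_0+V_{\bf L}\|_\infty/B}$ times the free heat kernel of the torus at time
$1/B$. This is at most $CB$.
\medskip

\noindent
{\em (d).} Put $\tau=L^{-1/4}$, and cover $[E_*,k_0B]$ by a grid of intervals $J'$ of
length $\tau$. For each $J'$ choose $f\in C^1$ with $1_{J'}\le f\le1$ and
$|f'|\le2/\tau$, supported in the concentric interval of length $3\tau$. We use (a)
and (c) with $k_0+1$ in place of $k_0$. They give $\Ex\Tr f(H)\le3C_0M\tau/w$ and
\[
|\partial_{\lambda_\x}\Tr f(H)|=|\Tr f'(H)u_\x|\le C/\tau ,
\]
where now $C$ may depend on $B$. By McDiarmid's inequality,
$\Tr1_{J'}(H)\le(3C_0+1)M\tau/w$ except with probability
$\exp(-c\tau^4L^2)=e^{-cL}$. There are $O(L^{1/4})$ grid intervals, and any $J$ meets
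at most $|J|/\tau+2$ of them. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{CT}}

We use the conjugation of Combes and Thomas \cite{CT}. The point is to obtain the
rate $\sqrt B$ even when the distance to the spectrum is much smaller than $B$.
For smooth potentials this is done in \cite{CH96,Wang,K}. The maximum principle
gives it for all bounded potentials.

Let $\rho$ be real with $|\nabla\rho|\le\kappa\sqrt B$, where $\kappa$ is small, and
write $Y^\rho=e^\rho Ye^{-\rho}$. We measure resolvents as maps from $\cH_{-1}$ to
$\cH_1$, and perturbations as maps from $\cH_1$ to $\cH_{-1}$. Let
$G(\zeta)=(H_B-\zeta)^{-1}$ and $d(\zeta)=\dist(\zeta,\sigma(H_B))$, with
$|\zeta|\le CB$. By \eqref{form}, $\|G\|\le C/d$. Since $\Pi^\rho=\Pi+i\nabla\rho$, we
have $\|H_B^\rho-H_B\|\le C\kappa B$. We claim that
\begin{equation}
\|G^\rho(\zeta)-G(\zeta)\|\le C\kappa/d(\zeta).
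\label{maxpr}
\end{equation}
If $d(\zeta)\ge B/4$, this follows from the Neumann series. In a disc
$|\zeta-\cE_j|\le B/4$, the function $(\zeta-\cE_j)(G^\rho-G)$ is analytic, because
$G$ has only a simple pole there. It is bounded by $C\kappa$ on the boundary, and
hence inside. This proves \eqref{maxpr}.

Now take $\zeta=z\pm iw$, with the sign chosen so that $d(\zeta)\ge w$. Write
$H'-z=H_B-\zeta+Z$. By \eqref{back}, $\|Z\|\le Cw$, and
$Z^\rho-Z=i\A\cdot\nabla\rho$ has norm at most $\kappa w$. Let $R'=(H'-z)^{-1}$. By
\eqref{form}, $\|R'\|\le C/w$. So $1+GZ$ has the inverse $1-R'Z$ on $\cH_1$, of norm
at most $C$. By \eqref{maxpr}, $\|G^\rho Z^\rho-GZ\|\le C\kappa$. For a small fixed
$\kappa$, therefore,
\[
\|(R')^\rho\|=\|(1+G^\rho Z^\rho)^{-1}G^\rho\|\le C/w\le C .
\]
The choice $\rho=-\kappa\sqrt B\,\dist(\cdot,S)$ gives the lemma. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
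\end{document}
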